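\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\med}{\operatorname{med}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\fin}{^{<\omega}}

\title{Counting Borel Clones with the Median}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Borel clone on $2=\{0,1\}$ is a set of Borel Boolean functions of countable arity which contains the projections and is closed under composition. Chen and Ziba counted the Borel clones extending each of the eleven finitary clones defined by monotonicity, self-duality and preservation of constants, and showed that only the affine clones have a unique Borel extension. We give a short proof of this theorem which treats the eleven cases at once. We also reprove their main results on the rest of Post's lattice, and show that their lower bounds for the $k$-ary intersection property are exact.
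\end{abstract}

\section{Introduction}

A set of propositional connectives is measured by the Boolean functions it can express. These functions form a \emph{clone}: they include the projections and are closed under composition. Post \cite{Post} listed all clones of functions $2^n\to2$ with $0<n<\omega$. If countable conjunctions and disjunctions are allowed along with negation, the expressible functions $2^n\to 2$, $0<n\le\omega$, are the Borel ones. Clones of such functions are called \emph{Borel clones}. Chen and Ziba \cite{CZ} classified a large part of them, and the purpose of this paper is to give a simpler proof of their classification.

\subsection{Fibers over Post's lattice}

The finitary members of a Borel clone $F$ form a finitary clone $F\fin$, and we say that $F$ \emph{lies over} $F\fin$. The problem is to find all Borel clones over a given finitary clone. We use the following Borel clones, and write intersections by juxtaposition.
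\begin{itemize}
\item $O$: all Borel functions.
\item $M$: the monotone ones.
\item $T_c$, for $c\in2$: those with $f(\vec c)=c$.
\item $D$: the self-dual ones, satisfying $f(\neg\vec x)=\neg f(\vec x)$.
\item $\Aff$: those which are affine mod $2$.
\item $T_{0,k}$, for $1\le k<\omega$: those for which any $k$ strings in $f^{-1}(1)$ have bitwise meet $\ne\vec0$. Also $T_{0,<\omega}:=\bigcap_kT_{0,k}$.
\item $\Lambda$: those preserving $\wedge$, i.e., the constants and the indicator functions of proper filters.
\end{itemize}
We call these clones and their intersections \emph{standard}. Intersecting some of $M,T_0,T_1,D$ produces eleven clones: the eight of the \emph{top cube}, which do not involve $D$, together with $D$, $DT_0=DT_1$ and $DM$.

\subsection{Main results}

The main theorem of \cite{CZ} is the following.

\begin{theorem}[Chen--Ziba]\label{thm:main}
\leavevmode
\begin{enumerate}
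\item The number of Borel clones over $K\fin$ is $2$ for $K=O$; $3$ for $T_0$ and $T_1$; $5$ for $T_0T_1$; $4$ for $M$; $6$ for $MT_0$ and $MT_1$; and $9$ for $MT_0T_1$.
\item It is $2,3,3$ for $K=D,DT_0,DM$ respectively.
\item Exactly one Borel clone lies over a finitary clone $G$ iff $G\subseteq\Aff$.
\end{enumerate}
\end{theorem}

Their second theorem concerns the rest of Post's lattice. Call a Borel clone \emph{countably closed} if it contains every Borel function which, on each countable set of inputs, agrees with some member of the clone.

\begin{theorem}\label{thm:side}
\leavevmode
\begin{enumerate}
\item For $1\le k<\omega$ and $K=T_{0,k},\ T_{0,k}T_1,\ MT_{0,k},\ MT_{0,k}T_1$, the number of Borel clones over $K\fin$ is exactly $2^k+1,\ 2^k+k+2,\ 2^k+4,\ 2^k+k+6$ respectively.
\item If $K$ is $T_{0,<\omega}$ or its intersection with $M$ and/or $T_1$, then infinitely many Borel clones lie over $K\fin$.
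\item For $K=\Lambda,\Lambda T_1,\Lambda T_0,\Lambda T_0T_1$, the number of countably closed Borel clones over $K\fin$ is $3,3,4,4$ respectively. In each case there is also one which is not countably closed.
\end{enumerate}
The same holds for the de~Morgan duals of these clones.
\end{theorem}

In \cite{CZ}, part (a) is proved with ``at least'' in place of ``exactly'', and finiteness is left open for $k\ge2$. Let $\med$ denote the ternary median (majority) function. In Post's list, the clones containing $\med$ are the eleven above, the four in (a) with $k=2$, and the duals of those four. So the two theorems also give the statement in the abstract of \cite{CZ} that each such clone has at least two, but finitely many, Borel extensions.

Here is the plan for Theorem~\ref{thm:main}. To a Borel clone $F$ we attach two \emph{levels} in $\{0,1,2\}$, which record how discontinuous its members can be. We show that any $f$ compatible with the finitary part and the levels of $F$ belongs to $F$, in three steps.
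\begin{enumerate}[label=(\arabic*)]
\item $f$ can be built from $F$ and the constants $0,1$ (Lemma~\ref{lem:constants}).
\item Hence $\med(p,q,f)\in F$ for all $p,q\in F$: where $p\ne q$ we can use $p,q$ in place of the constants, and where $p=q$ the median ignores $f$ (Lemma~\ref{lem:median}).
\item Hence there are $p,q\in F$ with $q\le f\le p$ (Lemma~\ref{lem:bound}), and so $f=\med(p,q,f)\in F$.
\end{enumerate}
It then remains to count pairs of levels. This proof occupies Sections~\ref{sec:clones} and~\ref{sec:top}. Section~\ref{sec:side}, which it does not use, proves Theorem~\ref{thm:side}.

\subsection{Related work and remaining questions}

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{CZ}. It determines the fibers one after another, by transporting dichotomies along isomorphisms between intervals of the lattice of clones. The fiber over $DM\fin$ is reached last, through a study of the clones inside $T_{0,2}$. Steps (2) and (3) replace both the isomorphisms and that detour.

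Several ingredients are borrowed. The step maps of Section~\ref{sec:clones} are the usual proof of the first case of Wadge's lemma, as in \cite[\S4.1]{CZ}. Trading constants for variables is a familiar device in the finitary theory (see \cite{Lau}) and is used in \cite[\S3]{CZ}. Evaluating a discontinuous monotone function on a convergent sequence is an idea which \cite{CZ} traces to Kahane \cite{Kahane}. Lemma~\ref{lem:dyck} is Dyck's theorem, with the usual proof. The clones in our classifications and the test functions that distinguish them are taken or adapted from \cite{CZ}, as are Lemma~\ref{lem:sandwich}, the first paragraph of the proof of Lemma~\ref{lem:shrink}(b), and the count of countably closed clones.

The upper bounds in Theorem~\ref{thm:side}(a) appear to be new. They combine the near-unanimity interpolation of Baker and Pixley \cite{BP} with the method of Lusin's separation theorem. For the last assertion of Theorem~\ref{thm:side}(c), \cite{CZ} uses a theorem of Kanovei and Reeken \cite{KR}; we use Fatou's lemma and a filter of Solecki \cite{Solecki} instead. We do not classify all Borel clones in parts (b) and (c).

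We use no result of \cite{CZ} without proof. Besides the Baire property of Borel sets and Fatou's lemma, the proofs assume two published facts.
\begin{enumerate}[label=(F\arabic*)]
\item Every Borel set $A\subseteq2^\omega$ has a complete separable metric whose topology refines the one inherited from $2^\omega$ \cite[13.1]{Kechris}.
\item Every finitary clone not contained in $\Aff$ contains $\wedge$, $\vee$ or $\med$ \cite{Post}. This is needed only for Theorem~\ref{thm:main}(c).
\end{enumerate}

\section{Clones on $2$}\label{sec:clones}

\subsection{Conventions}

We give every function arity $\omega$ by adding dummy variables, which does not affect membership in a clone. Thus a Borel clone is a set of Borel functions $2^\omega\to2$ which contains the projections $x_n$ and is closed under forming $g(f_0,f_1,\dots)$. By compactness, the functions of finitely many variables are exactly the continuous ones. So a finitary clone is a Borel clone of continuous functions, and $F\fin$ is the set of continuous members of $F$. We write $\bigwedge,\bigvee$ for the meet and join of all the variables. ``Dually'' refers to replacing each $f$ by $\neg f(\neg\vec x)$.

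\begin{lemma}\label{lem:closure}
For a finitary clone $G$, let $\overline G$ consist of the Borel functions which agree on each finite set with some member of $G$. Then $\overline G$ is the greatest Borel clone over $G$. In particular, a Borel clone $F$ is contained in a standard clone iff $F\fin$ is.
\end{lemma}

\begin{proof}
To match a composite of members of $\overline G$ on a finite set $X$, match the inner functions on $X$ and the outer one on the image of $X$. So $\overline G$ is a clone. If $f\in\overline G$ depends only on $x_0,\dots,x_n$, take $g\in G$ agreeing with it on the finitely many strings $(x_0,\dots,x_n,x_n,x_n,\dots)$. Then $f=g(x_0,\dots,x_n,x_n,\dots)\in G$, so $\overline G$ lies over $G$.

Let $F$ lie over $G$, let $f\in F$, and let $X$ be finite. Let $s(n)$ be the least $l$ such that $x_l=x_n$ on $X$. Since $s$ has finite range, $f(x_{s(0)},x_{s(1)},\dots)$ is in $G$, and it agrees with $f$ on $X$. Thus $F\subseteq\overline G$. The last claim follows because standard clones are defined by conditions involving finitely many inputs at a time.
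\end{proof}

\begin{lemma}[Dyck; see {\cite[28.12]{Kechris}}]\label{lem:dyck}
A clone $H$ containing $\bigwedge,\bigvee,0,1$ contains $M$.
\end{lemma}

\begin{proof}
Call $(X,Y)$ \emph{separated} if some member of $H$ is $1$ on $X$ and $0$ on $Y$. If $h_{nl}$ separates $(X_n,Y_l)$ for all $n,l$, then $\bigvee_n\bigwedge_lh_{nl}$ separates $(\bigcup_nX_n,\bigcup_lY_l)$. Suppose $f\in M\setminus H$, and give $f^{-1}(1)$ and $f^{-1}(0)$ metrics as in (F1). We then get decreasing sequences $X_n\subseteq f^{-1}(1)$ and $Y_n\subseteq f^{-1}(0)$, with diameters tending to $0$, such that no $(X_n,Y_n)$ is separated. These sets are nonempty, so they converge to points $\vec a\in f^{-1}(1)$ and $\vec b\in f^{-1}(0)$. By monotonicity, $a_l=1$ and $b_l=0$ for some $l$. Then $x_l$ separates $(X_n,Y_n)$ for large $n$, a contradiction.
\end{proof}

\subsection{Levels}

Let $L_c$ be the set of Borel functions equal to $c$ on a neighborhood of $\vec c$. It is a clone, since a basic neighborhood restricts only finitely many coordinates.

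\begin{definition}
The \emph{level} $\ell_0(F)$ of a Borel clone $F$ is $0$ if $f^{-1}(1)$ is closed for all $f\in F$. Otherwise it is $1$ if $F\subseteq L_0$, and $2$ if not. The level $\ell_1(F)$ is defined dually, using $f^{-1}(0)$ and $L_1$.

For a standard clone $K$ and $i,j\in\{0,1,2\}$, let $K(i,j)$ consist of the $f\in K$ such that
\begin{align*}
&f^{-1}(1)\text{ is closed if }i=0, && f\in L_0\text{ if }i=1,\\
&f^{-1}(0)\text{ is closed if }j=0, && f\in L_1\text{ if }j=1.
\end{align*}
The pair $(i,j)$ is \emph{admissible} for $K$ if:
\begin{enumerate}[label=(A\arabic*)]
\item $i=1$ only if $K\subseteq T_0$, and $j=1$ only if $K\subseteq T_1$;
\item if $K\not\subseteq M$, then $i,j$ are both zero or both nonzero;
\item if $K\subseteq D$, then $i=j$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:isclone}
If $(i,j)$ is admissible, then $K(i,j)$ is a Borel clone over $K\fin$.
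\end{lemma}

\begin{proof}
A monotone $f$ has $f^{-1}(1)$ closed iff it preserves meets of decreasing sequences, because $\vec a_n\to\vec a$ implies that $\bigvee_{l\ge n}\vec a_l$ decreases to $\vec a$. So such functions form a clone, and so do their duals. If $K\not\subseteq M$, then by (A2) the two closedness conditions occur only together, when they amount to continuity. Hence $K(i,j)$ is an intersection of clones. It contains $K\fin$ by (A1).
\end{proof}

\subsection{Adjoining the constants}

For a Borel clone $F$, put
\[
F^*:=\{g(0,1,x_0,x_1,\dots)\mid g\in F\}.
\]
This contains $F$ and both constants. It is a clone, since in a composite all the functions can share their first two arguments.

The \emph{step map} of a convergent sequence $\vec a_n\to\vec a$ is the map $u:2^\omega\to2^\omega$ with
\[
u(\vec x)=\vec a_n\ \text{ if $\vec x$ begins with }0^n1,\qquad u(\vec0)=\vec a.
\]
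It is continuous, and it is monotone if the sequence is decreasing.

\begin{lemma}\label{lem:constants}
Let $K$ be standard, and let $F$ be a Borel clone over $K\fin$ with levels $(i,j)$ and with $\wedge,\vee\in F^*$. Then $(i,j)$ is admissible and
\[
F\subseteq K(i,j)\subseteq F^*.
\]
If $K\not\subseteq M$ and $F$ has a discontinuous member, then $F^*=O$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:closure} gives $F\subseteq K(i,j)$ and (A1). Condition (A3) holds because duality exchanges the two levels.

The clone $F^*$ contains $M\fin$. If $K\not\subseteq M$, then substituting constants and $x_0$ into a non-monotone member of $F$ yields $\neg$, so $F^*$ contains $O\fin$. Suppose $i>0$. Take $g\in F$ and $\vec a_n\to\vec a$ with $g(\vec a_n)=1$ and $g(\vec a)=0$. If $K\subseteq M$, make the sequence decreasing by passing to $\bigvee_{l\ge n}\vec a_l$. In either case the coordinates of the step map $u$ are in $F^*$, so $\bigvee=g\circ u\in F^*$. Dually, $j>0$ gives $\bigwedge\in F^*$.

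If $i=j=0$, then $K(i,j)=K\fin\subseteq F^*$. So assume that one level is positive.

If $K\not\subseteq M$, then $F^*$ contains $\neg$ and one of $\bigvee,\bigwedge$, so $F^*=O$. Substituting constants preserves closedness of $g^{-1}(c)$, so both levels are positive. This gives (A2).

Finally let $K\subseteq M$ and $f\in K(i,j)$. If $i>0=j$, then $f^{-1}(1)$ is open, so $f=\bigvee_nf(x_0,\dots,x_n,0,0,\dots)\in F^*$. The case $i=0<j$ is dual. If $i,j>0$, apply Lemma~\ref{lem:dyck}.
\end{proof}

\section{Borel clones at the top and bottom of Post's lattice}\label{sec:top}

\subsection{The top cube and the self-dual clones}

Let $K$ be one of the eleven intersections of $M,T_0,T_1,D$, and let $F$ be a Borel clone over $K\fin$ with levels $(i,j)$. Then $\med\in F$, so $\wedge,\vee\in F^*$ and Lemma~\ref{lem:constants} applies. Fix $f\in K(i,j)$.

\begin{lemma}\label{lem:median}
For all $p,q\in F$, we have $\med(p,q,f)\in F$.
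\end{lemma}

\begin{proof}
By Lemma~\ref{lem:constants}, $f=g(0,1,\vec x)$ for some $g\in F$. It suffices to find $f'\in F$ agreeing with $f$ wherever $p\ne q$, since then $\med(p,q,f)=\med(p,q,f')$. In the top cube, $\wedge,\vee\in F$, and we take $f':=g(p\wedge q,\,p\vee q,\,\vec x)$. If $K\subseteq D$, we take $f':=g(p,q,\vec x)$. This works because
\[
g(1,0,\vec x)=\neg g(0,1,\neg\vec x)=\neg f(\neg\vec x)=f(\vec x).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:bound}
There are $p,q\in F$ with $q\le f\le p$.
\end{lemma}

\begin{proof}
By duality it suffices to find $p$. If $K\not\subseteq T_0$, then $F$ contains a unary $t$ with $t(0)=1$, and $p:=\med(x_0,t(x_0),f)$ works. So assume $K\subseteq T_0$; in particular $f(\vec0)=0$. Define
\[
h_0:=x_0,\qquad h_{n+1}:=\med(h_n,x_{n+1},f).
\]
These functions are in $F$ by Lemma~\ref{lem:median}, and $h_n=x_0\vee\dots\vee x_n$ on $f^{-1}(1)$.

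If $i\le1$, then $f$ vanishes near $\vec0$. So $f\le x_0\vee\dots\vee x_n$ for some $n$, and $p:=h_n$ works.

If $i=2$, take $g\in F\setminus L_0$ and strings $\vec a_n\in g^{-1}(1)$, where $\vec a_n$ begins with $n$ zeros.
\begin{itemize}
\item If $K\subseteq M$, then $g(0^n111\cdots)=1$ for all $n\ge0$. Where $f=1$, the string $(h_0,h_1,\dots)$ has this form, so $p:=g(h_0,h_1,\dots)$ works.
\item Otherwise $K\supseteq DT_0$. Let $u$ be the step map of $\vec a_n\to\vec0$, and let $v(\vec x)$ be $u(\vec x)$ if $x_0=0$ and $\neg u(\neg\vec x)$ if $x_0=1$. The coordinates of $v$ are continuous members of $DT_0$, so $g\circ v\in F$. Moreover $g\circ v=1$ at every $\vec x\ne\vec0$ with $x_0=0$. So $p:=\med(x_0,g\circ v,f)$ works.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{thm:top}
For each of the eleven clones $K$, the Borel clones over $K\fin$ are the $K(i,j)$ with $(i,j)$ admissible, and these are distinct.
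\end{theorem}

\begin{proof}
With $p,q$ from Lemma~\ref{lem:bound}, we have $f=\med(p,q,f)\in F$. Hence $F=K(i,j)$.

By Lemma~\ref{lem:isclone}, it remains to check that for admissible $(i,j)$ the clone $K(i,j)$ has levels exactly $(i,j)$. By duality we need only consider $\ell_0$, and the case $i=0$ is trivial. For $K$ in the top cube, use
\[
s_1:=x_0\wedge\bigvee_{n\ge1}x_n,\qquad s_2:=\bigvee_{n\ge 0}x_n.
\]
Both are in $MT_0L_1$, and both take the value $1$ on a set which is open but not closed. Also $s_1\in L_0$ and $s_2\notin L_0$. So $s_i\in K(i,j)$, which forces $\ell_0=i$. For $K\subseteq D$, use
\[
d_1:=\med\Bigl(x_0,\bigwedge_{n\ge1}x_n,\bigvee_{n\ge1}x_n\Bigr),\qquad
d_2:=\med\bigl(x_0,\liminf_nx_n,\limsup_nx_n\bigr).
\]
Both are in $DM$, and neither $d_1^{-1}(1)$ nor $d_2^{-1}(1)$ is closed. Also $d_1\in L_0L_1$ and $d_2\notin L_0$. So $d_i\in K(i,i)$, which again forces $\ell_0=i$.
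\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
We list the admissible pairs, noting that $DT_0$ and $DM$ are contained in $T_0T_1$. The clones $T_1$ and $MT_1$ are dual to $T_0$ and $MT_0$.
\[
\begin{array}{l|l|c}
K&\text{admissible pairs }ij&\text{number}\\\hline
O,\ D&00,\ 22&2\\
T_0&00,\ 12,\ 22&3\\
T_0T_1&00,\ 11,\ 12,\ 21,\ 22&5\\
M&\{0,2\}\times\{0,2\}&4\\
MT_0&\{0,1,2\}\times\{0,2\}&6\\
MT_0T_1&\{0,1,2\}\times\{0,1,2\}&9\\
DT_0,\ DM&00,\ 11,\ 22&3
\end{array}
\]
\end{proof}

\begin{remark}
The proof also gives generators. The clone generated by $K\fin$ and the relevant test functions ($s_i$ and the dual of $s_j$, or $d_i$) has levels $(i,j)$, so it equals $K(i,j)$.
\end{remark}

\subsection{Affine functions}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
We recall Pettis's argument that each $f\in\Aff$ is continuous. Write $f=\lambda+f(\vec0)$ with $\lambda$ linear. By the Baire property, $f$ is constant on a comeager subset $C$ of some basic open set, say one fixing the first $n$ bits. If $\vec v$ begins with $n$ zeros, then $C$ meets $C+\vec v$, so $\lambda(\vec v)=0$. Thus $f$ depends only on the first $n$ bits. By Lemma~\ref{lem:closure}, the only Borel clone over a finitary $G\subseteq\Aff$ is therefore $G$ itself.

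If $G\not\subseteq\Aff$, then by (F2) it contains $\wedge$, $\vee$ or $\med$. Accordingly $\bigwedge$, $\bigvee$ or $d_1$ is a pointwise limit of members of $G$; for $d_1$, take $e_1:=x_1$ and $e_{n+1}:=\med(x_0,e_n,x_{n+1})$. So $G$ and $\overline G$ are distinct Borel clones over $G$.
\end{proof}

\section{Borel clones on the sides of Post's lattice}\label{sec:side}

We now prove Theorem~\ref{thm:side}. Its final sentence is immediate by duality.

\subsection{Witnesses}

\begin{definition}
Let $0\le t\le r$ and $r\ge1$. An \emph{$(r,t)$-witness} for $f$ consists of $r$ strings in the closure of $f^{-1}(1)$, with meet $\vec0$, of which at most $t$ lie outside $f^{-1}(1)$. Let $L_{r,t}$ be the set of Borel functions with no $(r,t)$-witness.
\end{definition}

Thus $L_{r,0}=T_{0,r}$ and $L_{1,1}=L_0$. Since we may add strings from $f^{-1}(1)$ to a witness, $L_{r,t}$ shrinks as $r$ or $t$ grows. A function bounded above by a projection has no witnesses at all.

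\begin{lemma}
Each $L_{r,t}$ is a clone.
\end{lemma}

\begin{proof}
Let $\vec a_1,\dots,\vec a_r$ be an $(r,t)$-witness for $f=g\circ\vec h$. Choose sequences $\vec a_{l,n}\to\vec a_l$ in $f^{-1}(1)$, constant when $f(\vec a_l)=1$. Passing to subsequences, assume $\vec h(\vec a_{l,n})\to\vec b_l$. If the $\vec b_l$ have meet $\vec0$, they are an $(r,t)$-witness for $g$. Otherwise they share a $1$ in some coordinate $e$, and the $\vec a_l$ are an $(r,t)$-witness for $h_e$.
\end{proof}

\begin{example}\label{ex:phi}
For $1\le t\le r$, split the variables into $t$ infinite blocks and $r-t$ singletons. Let $\varphi_{r,t}(\vec x)=1$ iff $\vec x$ has finitely many zeros, all in one block. Then $\varphi_{r,t}\in MT_1$, and the closure of $\varphi_{r,t}^{-1}(1)$ consists of the strings whose zeros lie in one block. A witness needs a separate string for each block, and needs a string with infinitely many zeros for each infinite block. Hence $\varphi_{r,t}$ has an $(r',t')$-witness iff $r'\ge r$ and $t'\ge t$.
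\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:side}(b)]
A continuous member of $K$ has no witnesses, so each $KL_{t,t}$ lies over $K\fin$. These clones are distinct, since $\varphi_{r,r}\in KL_{t,t}$ iff $t<r$.
\end{proof}

\subsection{The $k$-ary intersection property}

The case $k=1$ of Theorem~\ref{thm:side}(a) is part of Theorem~\ref{thm:main}. So fix $k\ge2$, and let $K$ be one of $T_{0,k},T_{0,k}T_1,MT_{0,k},MT_{0,k}T_1$. Then $K$ contains $x\wedge(y\vee z)$, so Lemma~\ref{lem:constants} applies. It also contains the $(k+1)$-ary function $\nu$ which is $1$ iff at most one argument is $0$.

Let $F$ be a Borel clone over $K\fin$ with levels $(i,j)$. Put
\[
P_k:=\{(r,t)\mid1\le t\le r\le k\},\qquad\Delta:=\{(r,t)\in P_k\mid F\subseteq L_{r,t}\}.
\]
Then $\Delta$ is downward-closed in the coordinatewise order, and $F$ is contained in
\[
K(i,j,\Delta):=K(i,j)\cap\bigcap_{(r,t)\in\Delta}L_{r,t}.
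\]
We show that equality holds, again by finding lower and upper bounds.

\begin{lemma}\label{lem:sandwich}
If $f\in F^*$ and $q\le f\le p$ with $p,q\in F$, then $f\in F$.
\end{lemma}

\begin{proof}
If $f=g(0,1,\vec x)$ with $g\in F$, then $f=p\wedge(q\vee g(q,p,\vec x))$.
\end{proof}

\begin{lemma}\label{lem:lower}
Every $f\in K(i,j)$ is bounded below by some $q\in F$.
\end{lemma}

\begin{proof}
If $K\not\subseteq T_1$, take $q:=0$. Assume $K\subseteq T_1$. If $j\le1$, then $f\in L_1$, and some $x_0\wedge\dots\wedge x_n$ works. If $j=2$, take $g\in F\setminus L_1$ and strings $\vec b_n\in g^{-1}(0)$, where $\vec b_n$ begins with $n$ ones. If $K\subseteq M$, we may take $\vec b_n=1^n000\cdots$. Let $u(\vec x):=\vec b_n$ when $\vec x$ begins with $1^n0$, and $u(\vec1):=\vec1$. Each $x_0\wedge u_l$ is in $K\fin$, and $q:=x_0\wedge g(x_0\wedge u_0,x_0\wedge u_1,\dots)$ vanishes except at $\vec1$.
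\end{proof}

Call $X\subseteq2^\omega$ \emph{covered} if some member of $F$ equals $1$ on $X$. Call a tuple of sets $(X_1,\dots,X_r)$ \emph{critical} if its union is not covered, but the union of any $r-1$ of its entries is. The entries of a critical tuple are nonempty. If we shrink them and the union stays uncovered, the tuple stays critical.

\begin{lemma}\label{lem:shrink}
Let $(X_1,\dots,X_r)$ be critical.
\begin{enumerate}
\item We have $r\le k$.
\item Suppose $(r,t)\in P_k\setminus\Delta$, and for each $l\le t$ write $X_l$ as an increasing union $\bigcup_nX_{l,n}$. Then for some $l\le t$ and some $n$, the tuple stays critical when $X_l$ is replaced by $X_{l,n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $p_l\in F$ cover $\bigcup_{l'\ne l}X_{l'}$. If $r>k$, then $\nu(p_1,\dots,p_{k+1})$ covers the whole union.

(b) Take $g\in F$ with a witness $\vec a_1,\dots,\vec a_r$ such that $g(\vec a_l)=1$ for $l>t$. Choose a countable $E\subseteq g^{-1}(1)$ which contains $\vec a_l$ for $l>t$ and has every $\vec a_l$ in its closure. We may assume that $g=1$ on all strings above a member of $E$. This is automatic if $K\subseteq M$. Otherwise, note that $g$ is discontinuous, since it is in $T_{0,k}$ and has a witness of length at most $k$; so $F^*=O$. Enumerate $E$. Let $v(\vec x)$ be the first member of $E$ below $\vec x$ if there is one and $g(\vec x)=0$, and let $v(\vec x):=\vec x$ otherwise. Each coordinate $v_n$ is Borel and satisfies $x_n\wedge g\le v_n\le x_n$, so $v_n\in F$ by Lemma~\ref{lem:sandwich}. Now replace $g$ by $g\circ v$.

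Suppose the conclusion fails. For each $n$, choose $l(n)$ such that $\vec a_{l(n)}$ has $n$th bit $0$. Choose $p_n\in F$ which covers $\bigcup_{l\ne l(n)}X_l$, and also covers $X_{l(n),n}$ if $l(n)\le t$. Let $\vec x\in X_l$ and $\vec y:=(p_n(\vec x))_n$. Then $y_n=0$ only if $l(n)=l$, so $\vec y\ge\vec a_l$. If $l\le t$, then moreover $\vec y$ has only finitely many zeros, so it lies above every string close enough to $\vec a_l$. In either case $\vec y$ lies above a member of $E$. Thus $g(p_0,p_1,\dots)$ covers the whole union, a contradiction.
\end{proof}

\begin{lemma}\label{lem:upper}
For every $f\in K(i,j,\Delta)$, the set $A:=f^{-1}(1)$ is covered.
\end{lemma}

\begin{proof}
Otherwise the $1$-tuple $(A)$ is critical. Take a critical tuple $(X_1,\dots,X_r)$ of subsets of $A$ with $r$ as large as possible; $r\le k$ by Lemma~\ref{lem:shrink}(a). For any such tuple:
\begin{quote}
$(*)$ If an entry is split into finitely many pieces, it can be replaced by one of them, keeping the tuple critical.
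\end{quote}
Indeed, if $X_1=X'\cup X''$ and neither piece works, then $(X',X'',X_2,\dots,X_r)$ is a longer critical tuple.

Let $t\ge1$ be least with $(r,t)\notin\Delta$; this is $r+1$ if $(r,r)\in\Delta$. Then $f\in L_{r,t-1}$, using $f\in T_{0,k}$ when $t=1$. Give $A$ a metric as in (F1). At stage $n=1,2,\dots$, we shrink the tuple as follows, keeping it critical.

First, by $(*)$, make the first $n$ bits constant on each entry. Next, suppose that $t$ of the entries have diameter $>2^{-n}$. By separability, each of them is an increasing union of sets which are finite unions of sets of diameter $\le2^{-n}$. By Lemma~\ref{lem:shrink}(b) and $(*)$, we can shrink one of these entries to diameter $\le2^{-n}$. Repeat until fewer than $t$ entries have diameter $>2^{-n}$.

As $n\to\infty$, the $l$th entry converges in $2^\omega$ to a point $\vec a_l\in\overline A$. For all but at most $t-1$ indices $l$ its diameter tends to $0$, and then $\vec a_l\in A$ by completeness. If all the $\vec a_l$ had $n$th bit $1$, then $x_n$ would cover the union after stage $n+1$. So the $\vec a_l$ have meet $\vec0$ and form an $(r,t-1)$-witness for $f$, a contradiction.
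\end{proof}

\begin{theorem}\label{thm:tube}
The Borel clones over $K\fin$ are the $K(i,j,\Delta)$ such that $(i,j)$ is admissible, $\Delta\subseteq P_k$ is downward-closed, and:
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item $i=2$ iff $\Delta=\emptyset$;
\item if $i=0$, then $\Delta=P_k$;
\item if $j=1$, then $\Delta\supseteq P_{k-1}$;
\item if $j=0$, then $\Delta\supseteq P_k\setminus\{(k,k)\}$.
\end{enumerate}
These clones are distinct.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:constants}, \ref{lem:sandwich}, \ref{lem:lower} and~\ref{lem:upper} show that $F=K(i,j,\Delta)$. Conditions (B1) and (B2) follow from $L_{1,1}=L_0$ and $F\subseteq T_{0,k}$. For the other two, let $f\in T_{0,k}$, and suppose $f(\vec b)=1$ where $\vec b$ has finitely many ones. Then $\vec b$ has nonzero meet with any $k-1$ strings in $\overline{f^{-1}(1)}$, as we see by approximating them on the ones of $\vec b$. If $f\in L_1$, such a $\vec b$ exists, so $f\in L_{k-1,k-1}$. If $f^{-1}(1)$ is open, there is such a $\vec b$ below each of its points, so $f\in L_{k,k-1}$. This gives (B3) and (B4).

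Conversely, let $(i,j,\Delta)$ satisfy the conditions. Then $H:=K(i,j,\Delta)$ is a Borel clone over $K\fin$, and we must check that its invariants are $(i,j,\Delta)$. It contains $s_1$ if $i>0$, contains $x_0\wedge(x_1\vee\bigwedge_{n\ge2}x_n)$ if $j=1$, and contains $\bigwedge$ if $j=2$. So $\ell_1(H)=j$, and $\ell_0(H)=0$ iff $i=0$. By (B1), it remains to find a member of $H$ with an $(r,t)$-witness, for each $(r,t)\in P_k\setminus\Delta$. Note that $i>0$ by (B2).
\begin{itemize}
\item If $j=2$, use $\varphi_{r,t}$ from Example~\ref{ex:phi}.
\item If $j=1$, then $r=k$. Pick one variable $x_{n_l}$ from each block, and use $\varphi_{k,t}\vee(x_{n_1}\wedge\dots\wedge x_{n_k})\in ML_1$. A string in a witness for this function has at most one zero among $n_1,\dots,n_k$. In a witness of length at most $k$, each string must therefore have such a zero. So the witnesses of length at most $k$ are the same as for $\varphi_{k,t}$.
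\item If $j=0$, then $(r,t)=(k,k)$. Arrange the variables in $\omega$ rows of length $k$. Let $\psi=1$ iff some row consists of ones and all zeros in earlier rows lie in one column. Then $\psi\in MT_1$ and $\psi^{-1}(1)$ is open. Given $k$ strings in $\psi^{-1}(1)$, choose such a row for each. In the earliest of these rows, one string has no zero and the others have at most one each. So $\psi\in T_{0,k}$, whence $\psi\in L_{k,k-1}$ as above, and $\psi\in H$. The $k$ strings which vanish exactly on one column form a $(k,k)$-witness.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:side}(a)]
A downward-closed $\Delta\subseteq P_k$ is determined by the sizes of its rows $\{r\mid(r,t)\in\Delta\}$ for $t=1,2,\dots$. The nonzero sizes form an arbitrary strictly decreasing sequence in $\{1,\dots,k\}$, so there are $2^k$ such $\Delta$. Hence each allowed $j$ contributes one clone with $i=0$, and $j=0,1,2$ contribute $2,\ k+1,\ 2^k$ clones with $i>0$, subject to (A1) and (A2). The totals for the four clones $K$ are
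\[
1+2^k,\qquad1+(k+1)+2^k,\qquad2+2+2^k,\qquad3+2+(k+1)+2^k.\qedhere
\]
\end{proof}

\subsection{Filters}

Let $K$ be one of $\Lambda,\Lambda T_1,\Lambda T_0,\Lambda T_0T_1$. We identify a nonconstant $g\in K$ with the filter $g^{-1}(1)$, and call the meet $\vec a$ of this filter its \emph{kernel}. The filter contains every string $\ge\vec a$ with finitely many zeros, so its closure is $\{\vec x\mid\vec x\ge\vec a\}$. Thus the nonconstant members of $K(0,2)$ are the principal filters, i.e., the conjunctions of variables. Those of $K(1,2)$ are the filters with nonzero kernel, i.e., those bounded by a projection.

\begin{proof}[Proof of Theorem~\ref{thm:side}(c)]
Consider $K\fin$, $K(0,2)$, $K$, and also $K(1,2)$ if $K\subseteq T_0$. These clones lie over $K\fin$. They are distinguished by $\bigwedge$, $x_0\wedge\liminf$ and $\liminf$. They are countably closed, since a failure of any defining condition shows up on countably many inputs.

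Let $F$ be any countably closed Borel clone over $K\fin$. If all its filters are principal, then either $F=K\fin$, or $F$ contains an infinite conjunction and equals $K(0,2)$. Otherwise take a nonprincipal $g\in F$, with kernel $\vec a$. Substitute a bit $p$ into the positions where $\vec a$ is $1$, and $y_n$ into each other position $n$. If $\vec y$ converges, then the value of $g$ is $\lim_ny_n$ when $\vec a=\vec0$, and $p\wedge\lim_ny_n$ otherwise. Here we use that a string exceeding $\vec a$ in only finitely many places is not in the filter, or else $\vec a$ would be.

By Lemma~\ref{lem:closure}, on any countable set each $f\in K$ is a pointwise limit of functions $f_n\in K\fin$. Taking $y_n=f_n$ and using countable closedness, we get $f\in F$ if $\vec a=\vec0$, and $p\wedge f\in F$ for every $p\in F$ in any case. So $F=K$ if $1\in K$ or if some filter in $F$ has kernel $\vec0$. Otherwise $F\subseteq K(1,2)$, and letting $p$ range over the projections gives equality. This proves the counts.

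Now let $F$ be the closure of the projections and the constants in $K$ under $(h_n)_n\mapsto\liminf_nh_n$. This is a subclone of $K$ containing $x\wedge y=\liminf(x,y,x,y,\dots)$, so it lies over $K\fin$. If it were countably closed, it would equal $K$ by the above. We show that it does not.

Let $\mu$ be the coin-tossing measure on $2^\omega$. List the clopen sets of measure $\frac12$ as $U_0,U_1,\dots$, and define the continuous map $z(\xi):=(1_{U_n}(\xi))_n$. Let $f$ be Solecki's filter, generated by all the strings $z(\xi)$. It is $\sigma$-compact, and it is proper because every finite set lies in some $U_n$. So $f$ is a nonconstant member of $K$ with $\int f\circ z\,d\mu=1$. On the other hand, every $h\in F$ either is the constant $1$ or satisfies $\int h\circ z\,d\mu\le\frac12$. This is true of the projections and constants. It passes to $\liminf_nh_n$: trivially if all but finitely many $h_n$ are the constant $1$, and by Fatou's lemma otherwise. Hence $f\notin F$.
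\end{proof}

\end{document}
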